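\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\Pp}{\mathbb P}
\newcommand{\s}{\mathfrak S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\ab}[1]{\mathcal A_{#1}}
\newcommand{\M}[1]{\mathcal M_{#1}}
\newcommand{\AVOR}{\mathcal A_4^{\mathrm{Vor}}}
\newcommand{\ASAT}[1]{\mathcal A_{#1}^{\mathrm{Sat}}}
\numberwithin{equation}{section}

\begin{document}

\title[The second Voronoi compactification of $\mathcal A_4$]
{A short computation of the cohomology of the second Voronoi
compactification of $\mathcal A_4$}
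\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with no machine computation, of the theorem of Hulek
and Tommasi on the rational cohomology of $\AVOR$. The Betti numbers outside
the middle degree are forced by a lower bound coming from algebraic cycles and
an upper bound in degrees $8$ and $9$. In torus rank $4$ we need the cohomology
of only four strata and of the exceptional divisor, which is a finite quotient
of $\Pp^3\times\Pp^3\times\Pp^3$.
\end{abstract}
\maketitle

\section{Introduction and plan}

Let $\ab g$ be the moduli space of complex principally polarized abelian
varieties of dimension $g$. For $g\le3$ Jacobians are dense in $\ab g$, and its
topology can be studied through curves. This fails for $g=4$. Hulek and Tommasi
\cite{HT} nevertheless determined the cohomology of the second Voronoi
compactification $\AVOR$ outside the middle degree, and expressed the middle
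Betti number in terms of the Euler number $e(\ab4)$. They compute the
cohomology of the toroidal strata one by one, treating more than fifty cones of
rank $4$ with Magma and Singular. They then find the ranks of the differentials
which connect the strata.

Grushevsky and Hulek \cite{GH} used that result and the decomposition theorem
to obtain the intersection cohomology of the Satake compactification outside
degree $10$. Later progress has come from automorphic forms. Ta\"ibi completed
the calculation of the intersection cohomology and found $e(\ab4)=9$
\cite[Appendix]{HT18}, and Ji and Payne \cite{JP} have recently determined
$H^\bullet(\ab4)$; see also \cite{CPT}. None of these results is used in our
proof.

We keep the starting point of \cite{HT}: the stratification by torus rank, the
purity of $H^\bullet(\AVOR)$, and the fact that the Schottky divisor has affine
complement. Three observations remove most of the remaining work.

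First, boundary cycles and Hodge classes give a lower bound for the Betti
numbers. Counting classes on the strata shows that it is attained in degree
$8$, and the hard Lefschetz theorem then shows that it is attained in all lower
degrees. No differential between strata has to be computed, and the small
strata can be ignored. Second, one application of the Hodge index theorem gives
all the differentials needed within a stratum. Third, the roots of $D_4$ fall
into three orthogonal frames. This classical fact makes the exceptional divisor
over the perfect cone compactification a finite quotient of $(\Pp^3)^3$, so
its $35$ strata need not be listed.

Sections~\ref{s:0} and~\ref{s:1}, the fibrations of Section~\ref{s:23} and the
appendix follow \cite{HT}, reduced to what we need. The way of matching
summands in Section~\ref{s:restr} is that of \cite{GH}, although the deduction
here runs in the opposite direction. The pairing with $\lambda_4$ comes from
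\cite{vdG,CMOP}. Our inputs are those of \cite{HT} together with the
decomposition theorem and three cases of Petersen's theorem \cite{Pe} on local
systems on $\ab2$. One of these cases, a vanishing result, was only announced
in \cite{HT}.

In Section~\ref{s:main} we derive the theorem from three propositions. The
first is proved in Section~\ref{s:0}, the second in
Sections~\ref{s:1}--\ref{s:4}, and the third in Section~\ref{s:restr}. The
appendix states the results on curves and on $\ab1$ and $\ab2$ that we quote.

\subsection*{Notation}
Cohomology has rational coefficients, and \emph{algebraic} means spanned by
classes of algebraic cycles. We put $X=\AVOR$ and $D=X\setminus\ab4$. The
natural map to $\ASAT4=\ab4\sqcup\dots\sqcup\ab0$ is $\varphi$, and
$\beta_r^0=\varphi^{-1}(\ab{4-r})$. The level $3$ cover of $X$ is smooth and
projective \cite{Al,HS}. Hence $H^k(X)$ is pure of weight $k$, and Poincar\'e
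duality and hard Lefschetz hold on $X$. We write $\V$ for the standard orbifold
local system of weight $1$ on $\ab g$, and $\V_\lambda$ for the irreducible
symplectic local system of weight $|\lambda|$ attached to a partition
$\lambda$.

We record cohomology with compact support in the polynomials
\[
P(Z;\V_\lambda)=\sum_{k,w}\dim\Gr^W_wH^k_c(Z;\V_\lambda)\,
q^{w/2}u^{k+|\lambda|-w},\qquad P(Z)=P(Z;\Q).
\]
Thus a term $q^au^b$ of $P(Z)$ is a class of weight $2a$ and degree $2a+b$.
Write $P\preceq Q$ if $Q-P=(1+u)F$, where $F$ has non-negative coefficients. A
differential preserves weight and raises degree by one. So in a spectral
sequence of mixed Hodge structures, the polynomial of the limit is $\preceq$
that of any page. This applies to stratifications and, by \cite{Sa}, to Leray
spectral sequences.

If $P\preceq Q$, each coefficient of $P$ is at most the corresponding one of
$Q$. A telescoping sum also gives the following rule.
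\begin{itemize}
\item[$(*)$] If $q^au^b$ does not occur in $Q$, then the coefficients of the
$q^au^c$ with $c>b$ have the same alternating sum in $P$ and in $Q$.
\end{itemize}
For $b=-1$ this is the invariance of the Euler characteristic in weight $2a$.

For integers $a,b\ge0$, we call $q^au^b$ \emph{negligible} if $a\le1$ and
$b\le6$, or if $a\le3$ and $a+b\le4$.

\section{Main theorem}\label{s:main}

\begin{thm}[Hulek--Tommasi]\label{main}
The odd cohomology of $\AVOR$ is zero, and $H^k(\AVOR)$ is algebraic for every
even $k\ne10$. The even Betti numbers are
\[
\begin{array}{c|ccccccccccc}
k&0&2&4&6&8&10&12&14&16&18&20\\\hline
b_k&1&3&5&11&17&10+e(\ab4)&17&11&5&3&1
\end{array}
\]
\end{thm}

The proof rests on the next three statements.

\begin{prop}\label{interior}
We have $H^k_c(\ab4)=0$ for $k\le7$ and for $k=9$. The group $H^8_c(\ab4)$ has
dimension $2$, with weights $2$ and $8$.
\end{prop}

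\begin{prop}\label{boundary}
The lowest weight part $W_{-k}H_k(D)$ is algebraic for all $k$, and
\begin{multline*}
P(D)\preceq16q^4+18q^5+16q^6+9q^7+4q^8+2q^9\\
+(1+u)(q^5+q^6+q^3u^5)+2q^2u^4(1+u)^2+\text{negligible terms}.
\end{multline*}
\end{prop}

Let $B^k$ be the kernel of $H^k(X)\to H^k(\ab4)$, and put $IH^k=IH^k(\ASAT4)$.
Let $\lambda_i\in H^{2i}(X)$ be the Chern classes of the Hodge bundle. Recall
that $\lambda_1$ is pulled back from an ample class on $\ASAT4$.

\begin{prop}\label{restriction}
\begin{enumerate}
\item The restriction $H^k(X)\to H^k(D)$ is surjective for $k\ge12$.
\item There is an embedding $IH^\bullet\subset H^\bullet(X)$, commuting with
$\lambda_1$, such that $H^k(X)=IH^k+B^k$ for all $k$ and
$\dim(IH^8\cap B^8)\le1$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{The upper bound.} Consider the exact sequence
\begin{equation}\label{les}
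\cdots\to H^k_c(\ab4)\to H^k(X)\to H^k(D)\to H^{k+1}_c(\ab4)\to\cdots.
\end{equation}
Since $H^k(X)$ is pure, Propositions~\ref{interior} and~\ref{boundary} give
$b_9=0$ and $b_8\le1+16=17$. By hard Lefschetz, all odd cohomology vanishes.

\emph{The lower bound.} By Proposition~\ref{restriction}(1), $H^k(D)$ is pure
for $k\ge12$. Classes of weight at least $12$ do not occur in lower degree. So
$b_k(D)$ is the Euler characteristic in weight $k$, which is $16,9,4,2,0$ for
$k=12,14,16,18,20$. Dually, $H_{20-k}(D)$ maps isomorphically onto $B^k$ for
$k\le8$. By Proposition~\ref{boundary}, these $B^k$ are algebraic.

Let $R^\bullet\subset H^\bullet(X)$ be the ring generated by the $\lambda_i$.
The square-free monomials in $\lambda_1,\dots,\lambda_4$ form a basis of it,
$\lambda_4^2=0$, and the intersection pairing on $R^\bullet$ is perfect
\cite{vdG}. Moreover, $\lambda_4$ vanishes on $D$ \cite{CMOP}. For $k\le8$, let
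$N^k\subset H^k(X)$ be the annihilator of $\lambda_4R^{12-k}$. Then
\[
B^k\subset N^k,\qquad H^k(X)=N^k+R^k,\qquad \lambda_1N^{k-2}\subset N^k.
\]
The codimension of $N^k$ is $\dim\lambda_4R^{12-k}$, the number of subsets of
$\{1,2,3\}$ with sum $6-k/2$. We have found
\[
\begin{array}{c|ccccc}
k&0&2&4&6&8\\\hline
\dim B^k&0&2&4&9&16\\
\operatorname{codim}N^k&1&1&1&2&1
\end{array}
\]
and $b_k$ is at least the sum of the two entries in its column.

\emph{Equality.} Since $b_8\le17$, we have $N^8=B^8$.
Proposition~\ref{restriction}(2) now gives $\dim IH^8\le2$. Hard Lefschetz for
$\lambda_1$ on $IH^\bullet$ yields $\dim IH^6\le2$. But $IH^6$ surjects onto
the two-dimensional space $H^6(X)/N^6$, so $IH^6\cap N^6=0$. For even $k\le6$,
a power of $\lambda_1$ embeds $IH^k\cap N^k$ into $IH^6\cap N^6$. Thus
$IH^k\cap N^k=0$, and $H^k(X)=IH^k+B^k$ implies $N^k=B^k$.

Consequently, for $k=0,2,4,6,8$ the group $H^k(X)=B^k+R^k$ is algebraic of
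dimension $1,3,5,11,17$. Multiplication by powers of an ample class on $X$
gives the assertions in degree at least $12$.

\emph{The middle degree.} By \eqref{les} and Proposition~\ref{interior}, we
have $H^k(D)\cong H^k(X)$ for $k\le6$. For the same reasons
$H^7(D)\cong W_7H^8_c(\ab4)$ has dimension $1$, and $H^8(D)$ is pure. So the
degrees $k\le7$ contribute $1+3+5+11-1=19$ to $e(D)$.

For the degrees $k\ge8$ we use Proposition~\ref{boundary}. Weights $0$ and $2$
do not occur, since they could only appear in the pure group $H^8(D)$. Weights
$4$ and $6$ contribute $0$, by $(*)$ applied to the missing monomials $q^2u^3$
and $q^3u^2$. The higher weights contribute $16+18+16+9+4+2=65$. Hence
$e(D)=84$, and
\[
b_{10}=e(\ab4)+84-2(1+3+5+11+17)=e(\ab4)+10.\qedhere
\]
\end{proof}

\begin{rem}
With Ta\"ibi's value $e(\ab4)=9$, the middle Betti number is $19$.
\end{rem}

Say that a variety $Z$ has \emph{property} (A) if the lowest weight part
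$W_{-k}H_k^{BM}(Z)$ of its Borel--Moore homology is algebraic for all $k$.
These groups are counted by the terms of $P(Z)$ without $u$. If $Z$ is a finite
quotient of a smooth variety, (A) says that every $W_kH^k(Z)$ is algebraic.

\begin{proof}[Proof of Proposition~\ref{boundary}]
Let $E\subset\beta_4^0$ be the exceptional divisor over the perfect cone
compactification. In Sections~\ref{s:1}--\ref{s:4} we show that each stratum in
Table~\ref{t:strata} has property (A) and satisfies the bound given there.
Adding the rows gives the bound for $P(D)$. Property (A) passes from a closed
subset and its complement to their union, because the localization sequence is
right exact on lowest weight parts and cycles extend by closure.
\end{proof}

\begin{table}[ht]
\caption{Bounds for $P(Z)$ in the sense of $\preceq$, with negligible terms
omitted.}\label{t:strata}
$\begin{array}{l|cccccc|l}
Z&q^4&q^5&q^6&q^7&q^8&q^9&\text{further terms}\\\hline
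\beta_1^0&2&3&4&3&2&1&(1+u)(q^5+q^6)+q^3u^6+q^2(u^5+u^6)\\
\beta_2^0&3&5&5&3&1&0&q^3u^5+q^2(u^4+2u^5+u^6)\\
\beta_3^0&4&4&3&1&0&0&q^2(u^4+u^5)\\
\beta_4^0\setminus E&4&3&1&0&0&0&\\
E&3&3&3&2&1&1&
\end{array}$
\end{table}

\section{Torus rank $0$}\label{s:0}

\begin{proof}[Proof of Proposition~\ref{interior}]
The closure $J\subset\ab4$ of the Jacobian locus is the zero set of Schottky's
cusp form \cite{Ig}. So $\ab4\setminus J$ is the complement of an ample divisor
in $\ASAT4$. It is therefore a finite quotient of a smooth affine tenfold, and
$H^k_c(\ab4\setminus J)=0$ for $k\le9$. Hence $H^k_c(\ab4)\to H^k_c(J)$ is
bijective for $k\le8$ and injective for $k=9$.

By the Torelli theorem, $J$ has strata homeomorphic to $\M4$, $\M3\times\ab1$,
$\Sym^2\M2$, $\M2\times\Sym^2\ab1$ and $\Sym^4\ab1$. By \eqref{curves},
\[
P(J)\preceq(q^9+q^8+q^7+q^6u)+q(q^6+q^5+u^6)+q^6+q^5+q^4.
\]
The only terms of degree at most $9$ are $qu^6$ and $q^4$, both of degree $8$.
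Each is the only term of its weight, so both occur in $P(J)$.
\end{proof}

\section{Torus rank $1$}\label{s:1}

The stratum $\beta_1^0$ is the quotient of the universal abelian threefold by
$\pm1$. Over $\ab3$, the non-zero sheaves $R^j\varphi_*\Q$ are thus
\begin{equation}\label{kummer}
\Q,\quad\Q(-1)\oplus\V_{1,1,0},\quad\Q(-2)\oplus\V_{1,1,0}(-1),\quad\Q(-3)
\end{equation}
for $j=0,2,4,6$. The Leray spectral sequence and Lemma~\ref{a3} give
\begin{align*}
P(\beta_1^0)\preceq{}&(1+q+q^2+q^3)(q^3+q^4+q^5+q^6+u^6)\\
&+(1+q)\bigl(qu^5+(1+u)q^5\bigr).
\end{align*}
This is the first row of Table~\ref{t:strata}.

To check (A), work separately over $\M3$, $\M2\times\ab1$ and $\Sym^3\ab1$. The
proof of Lemma~\ref{a3} shows that the terms without $u$ come from the constant
summands in \eqref{kummer} and from the constant summand of $\V_{1,1,0}$ over
$\M2\times\ab1$. These summands are spanned by polynomials in the theta
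divisors of the factors. Since the three bases have property (A), so does
$\beta_1^0$.

\section{Torus ranks $2$ and $3$}\label{s:23}

\subsection{The stratum of a cone}
We recall the toroidal construction; see \cite[Ch.~IV]{FC} or
\cite[\S7]{GHT}. Let $L\cong\Q^r$ be the space of linear forms in $r$
variables, and put $h=4-r$. The locus $\beta_r^0$ is a union of strata
$Z_\sigma$. They are indexed by the $\GL(r,\Z)$-orbits of Voronoi cones
$\sigma\subset\Sym^2L_{\mathbb R}$ that contain a positive definite form. The
stabilizer $G$ of $\sigma$ is finite, and we identify $L$ with its dual by an
invariant inner product. Put
\[
M=\sigma^\perp\subset\Sym^2L,\qquad t=\dim M.
\]

The stratum $Z_\sigma$ is the quotient by $G$ of a principal torus bundle over
the $r$th fibre power of the universal family over $\ab h$. The rational
character group of the torus is $M$. For $[A]\in\ab h$ we have
$H^\bullet(A^r)=\Lambda^\bullet(\V\otimes L)$. The theta and Poincar\'e
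divisors span a copy of $\Sym^2L$ in $H^2(A^r)$, and the Chern class map of the
torus bundle is the inclusion $M\subset\Sym^2L$.

The lists of cones that we use are in \cite[Ch.~4]{Va}. Apart from those
belonging to $E$, each cone is spanned by squares of linear forms that generate
the lattice. So $G$ consists of the linear maps that permute these forms up to
sign. The symbol $1$ stands for a single form, $C_m$ for $m$ forms whose only
relation is that their sum is zero, and $+$ for direct sum. The group of $C_m$,
$m\ge3$, is $\s_m\times\{\pm1\}$.

We describe the cohomology with compact support of the fibres of
$Z_\sigma\to\ab h$ by a \emph{fibre polynomial}. In it, $q^au^b\V_\lambda$
stands for a composition factor $\V_\lambda(-a)$ in degree $2a+b+|\lambda|$.
The relation $\preceq$ extends to such polynomials. By the Leray spectral
sequence, replacing each $\V_\lambda$, including the constant one, by
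$P(\ab h;\V_\lambda)$ turns a bound for the fibre polynomial into a bound for
$P(Z_\sigma)$.

\begin{lem}\label{index}
Let $r\in\{2,3\}$ and $n=rh$, and assume $M^G=0$. Then the fibre polynomial of
$Z_\sigma$ is $\preceq\Phi_\sigma$, where
\[
\Phi_\sigma=\sum_{j=0}^tq^{t-j}u^j
\bigl(\Lambda^jM\otimes\Lambda^{\mathrm{ev}}(\V\otimes L)\bigr)^G
-(1+u)q^t(1+q+\dots+q^{n-2}),
\]
and the last term is omitted if $t=0$.
\end{lem}

\begin{proof}
The invariant cohomology of the torus bundle over $A^r$ is computed by a
spectral sequence with $E_2^{i,j}=(\Lambda^jM\otimes H^i(A^r))^G$. Only even
$i$ occur, as $-1\in G$. The sum over $j$ is the Poincar\'e dual of this page.

Let $t>0$. Choose a $G$-invariant ample class $\theta\in\Sym^2L$ and an
orthonormal basis $c_1,\dots,c_t$ of $M_{\mathbb R}$. The functional
$c\mapsto c\,\theta^{n-1}$ on $M$ is invariant, hence zero. The Hodge index
theorem therefore gives $\theta^{n-2}\sum c_i^2<0$. It follows that
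\[
d_2\Bigl(\sum c_i\otimes c_i\theta^m\Bigr)=\theta^m\sum c_i^2\ne0
\qquad(0\le m\le n-2).
\]
These classes are invariant under $G$ and under monodromy. After dualizing, the
$m$th pair removes $(1+u)q^{t+n-2-m}$.
\end{proof}

\subsection{Rank $2$}
Put $\delta=\Lambda^2L$, so that $\delta^2$ is trivial on $G$. By Cauchy's
formula, $\Lambda^\bullet(\V\otimes L)=\bigoplus_\mu\mathbb S_{\mu'}\V\otimes
\mathbb S_\mu L$. In genus $2$ we have
$\mathbb S_{2,1,1}\V=q(\V_{1,1}+\V_{2,0})$ and
$\mathbb S_{2,2}\V=q^2+q\V_{1,1}+\V_{2,2}$. Therefore
\begin{align*}
\Lambda^{\mathrm{ev}}(\V\otimes L)={}&1+q^2+q^4+q\V_{1,1}+\V_{2,2}\\
&+(1+q^2)\bigl((q+\V_{1,1})\Sym^2L+\V_{2,0}\,\delta\bigr)\\
&+q(\V_{1,1}+\V_{2,0})\,\delta\Sym^2L+q^2\Sym^4L.
\end{align*}
There are two cones. For $C_3$ we have $M=0$. For $1+1=\langle x^2,y^2\rangle$,
the group consists of the signed permutations and $M=\Q xy$. The multiplicities
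of the characters $\Lambda^jM$ are
\[
\begin{array}{l|ccccc}
&\Q&\delta&\Sym^2L&\delta\Sym^2L&\Sym^4L\\\hline
C_3,\ j=0&1&0&1&0&1\\
1+1,\ j=0&1&0&1&0&2\\
1+1,\ j=1&0&0&1&1&1
\end{array}
\]
The first two rows count invariants of dihedral groups. The last is accounted
for by $xy$, $\delta\otimes(x^2-y^2)$ and $xy(x^2+y^2)$. By Lemma~\ref{index},
the fibre polynomial of $\beta_2^0$ is bounded by
\begin{multline}\label{fibre2}
\Phi_{C_3}+\Phi_{1+1}=1+q+2q^2+3q^3+2q^4+q^5\\
+(1+q+u)(1+q+q^2)\V_{1,1}+qu\V_{2,0}+(1+q)\V_{2,2}.
\end{multline}
Substituting \eqref{a2} gives the second row of Table~\ref{t:strata}.

\subsection{Rank $3$}\label{ss:3}
Here Cauchy's formula reads
\[
\Lambda^{\mathrm{ev}}(\V\otimes L)=
1+q^3+(1+q)\bigl(q\Sym^2L+\V_2\,\Lambda^2L\bigr).
\]
There are five cones. We list them in convenient rational coordinates, together
with $s=\dim(\Sym^2L)^G$.
\[
\begin{array}{l|l|l|c}
\sigma&\text{linear forms}&\text{basis of }M&s\\\hline
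K_4&x\pm y,\ x\pm z,\ y\pm z&\text{empty}&1\\
K_4^-&x\pm y\pm z,\ 2x&y^2-z^2&2\\
C_4&x\pm y\pm z&x^2-y^2,\ y^2-z^2&1\\
C_3+1&x,\ y,\ x+y,\ z&xz,\ yz&2\\
1+1+1&x,\ y,\ z&xy,\ xz,\ yz&1
\end{array}
\]
We need three facts.
\begin{enumerate}
\item[(i)] If $M\ne0$, it is absolutely irreducible and non-trivial, and it
occurs once in $\Sym^2L$.
\item[(ii)] For $j\ge2$, $\Lambda^jM$ shares no constituent with
$\Q\oplus\Sym^2L$.
\item[(iii)] The space $(\Lambda^jM\otimes\Lambda^2L)^G$ is a line for $C_3+1$
with $j=1,2$ and for $1+1+1$ with $j=2$. Otherwise it is zero.
\end{enumerate}

For $K_4$, $C_4$ and $1+1+1$, the group consists of all signed permutations.
The irreducible summands of $\Sym^2L$ are $\Q$, the traceless diagonal forms
$U_2$, and the off-diagonal forms $U_3$. Both $\Lambda^2U_2$ and $\Lambda^3U_3$
are the sign of the permutation. The representation
$\Lambda^2U_3\cong\Lambda^2L$ is irreducible. It differs from $U_3$, since a
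transposition has trace $-1$ on it and trace $1$ on $U_3$.

For $K_4^-$, the group consists of the signed permutations preserving $\pm x$.
Sign changes act trivially on $M$ and have no invariants in $U_3$ or in
$\Lambda^2L$.

For $C_3+1$, we have $\Sym^2L=\Q^2\oplus U\oplus M$, where $U$ is the standard
representation of $\s_3$ with signs acting trivially. Moreover
$\Lambda^2L=M\oplus\Lambda^2M$, and $\Lambda^2M$ is the sign character of
$\s_3$. This proves (i)--(iii).

By (i) and (ii), the constant part of $\Phi_\sigma$ is $1+q+q^2+q^3$ for $K_4$,
and $q^t\bigl((s-1)q+sq^2+q^3\bigr)$ for the other cones. Using (iii) as well,
we obtain
\[
\sum_\sigma\Phi_\sigma=1+q+2q^2+4q^3+4q^4+3q^5+q^6+(1+q)(qu+u^2+qu^2)\V_2.
\]
As $P(\ab1)=q$ and $P(\ab1;\V_2)=u^3$, this gives the third row of
Table~\ref{t:strata}.

\subsection{Algebraic classes}
In both ranks, the terms without $u$ in the bound for $P(Z_\sigma)$ come from
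$j=0$ and from constant summands of $\Lambda^\bullet(\V\otimes L)$. By the
first fundamental theorem for the symplectic group, these summands are spanned
by polynomials in the divisor classes $\Sym^2L$. Thus $W_kH^k(Z_\sigma)$ is
spanned by products of such polynomials with classes from $\ab h$. This
proves~(A).

\section{Torus rank $4$}\label{s:4}

In genus $4$, the Voronoi fan is obtained from the perfect cone fan by
subdividing each translate of one cone $\Pi$ at its central ray $\rho$; see
\cite{HS}. The cone $\Pi$ is spanned by the squares of the roots of $D_4$. Let
$G_\Pi$ be its stabilizer. The divisor $E$ is the quotient by $G_\Pi$ of the
toric variety $E'$ whose fan consists of the proper faces of $\Pi$, taken
modulo $\rho$.

\subsection{The exceptional divisor}

\begin{lem}\label{exceptional}
The cohomology of $E$ is algebraic and isomorphic to
$H^\bullet((\Pp^3)^3)^{\s_3}$. In particular,
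\[
P(E)=1+q+2q^2+3q^3+3q^4+3q^5+3q^6+2q^7+q^8+q^9.
\]
\end{lem}

\begin{proof}
Up to sign, the roots of $D_4$ form three orthogonal frames
\[
\{x_1\pm x_2,\ x_3\pm x_4\},\quad\{x_1\pm x_3,\ x_2\pm x_4\},\quad
\{x_1\pm x_4,\ x_2\pm x_3\}.
\]
In each frame the four squares add up to $2\sum x_i^2$, which spans $\rho$. The
twelve squares span a space of dimension $10$, so the equality of the three
sums gives all relations among them. A linear functional is therefore a choice
of twelve values with the same sum on each frame. It follows that a set of
squares is the set of generators of a proper face exactly when it contains no
whole frame.

Modulo $\rho$, the frames span three complementary spaces of dimension $3$, and
in each of them the four vectors add up to zero. So, for the sublattice
generated by the twelve vectors, the fan is that of $(\Pp^3)^3$. Hence $E'$ is
the quotient of $(\Pp^3)^3$ by a finite subgroup of the torus, and this
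subgroup acts trivially on cohomology.

The group $G_\Pi$ preserves the face structure, so it permutes the frames and
with them the three hyperplane classes. Permutations of the $x_i$ already
induce all of $\s_3$. The invariants have a basis of monomial symmetric
functions, indexed by the partitions in a $3\times3$ box. Counting these gives
$P(E)$.
\end{proof}

\subsection{The other strata}
Each stratum of $\beta_4^0\setminus E$ is a quotient $(\C^*)^t/G$ with
$t=10-\dim\sigma$, so that
\[
P(Z_\sigma)=\sum_jq^{t-j}u^j\dim(\Lambda^jM)^G.
\]
Property (A) holds, because the term with $j=0$ is the fundamental class. There
are $1$, $3$ and $4$ orbits with $t=6$, $5$ and $4$ respectively, and none with
$t>6$ \cite[\S4.4.4]{Va}. If $t\le4$, all terms other than $q^4$ are
negligible. If $t=5$, the terms with $j\ge4$ are negligible. The next lemma
therefore completes Table~\ref{t:strata}.

\begin{lem}
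For the cone with $t=6$ we have $(\Lambda^jM)^G=0$ for all $j>0$. For the three
cones with $t=5$ this holds for $j=1,2,3$.
\end{lem}

\begin{proof}
\emph{The cone $1+1+1+1$.} A basis of $M$ is given by the $x_ix_j$ with $i<j$.
So monomials in $\Lambda^\bullet M$ are graphs on four vertices. Invariance
under sign changes forces all valences to be even. Apart from the empty graph,
this leaves triangles and four-cycles. Each of these has an automorphism which
is odd on the edges, so it contributes no invariant.

\emph{The cone $C_5$.} Here $M$ is the irreducible representation $[3,2]$ of
$\s_5$. It is orthogonal, so $M$ and $\Lambda^2M$ have no invariants. A
transposition has trace $1$ on $M$, hence determinant $1$. Thus
$\Lambda^3M\cong\Lambda^2M$.

\emph{The cone $C_4+1$.} Let $L',M'$ belong to $C_4$, and let $w$ be the last
form. Then $M=M'\oplus L'w$. The invariants of $w\mapsto-w$ in
$\Lambda^\bullet M$ form $\Lambda^\bullet M'\otimes(\Q\oplus\Lambda^2L')$. Now
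apply (i)--(iii) of \S\ref{ss:3}.

\emph{The cone $C_3+1+1$.} Let $L'$ belong to $C_3$, and let $z,w$ be the other
forms. Then $M=L'z\oplus L'w\oplus\Q zw$. In degrees $1,2,3$, the part of
$\Lambda^\bullet M$ which is even in both $z$ and $w$ is
\[
\Lambda^2(L'z)\oplus\Lambda^2(L'w)\oplus(L'z\wedge L'w\wedge zw).
\]
The first two summands are the sign character of $\s_3$. The $\s_3$-invariants
of the third are spanned by $\sum e_iz\wedge e_iw\wedge zw$, where $e_1,e_2$ is
an orthonormal basis of $L'_{\mathbb R}$. This element changes sign when $z$
and $w$ are exchanged.
\end{proof}

\section{Restriction to the boundary}\label{s:restr}

Let $IC_h(\cL)$ be the intersection complex on $\ASAT h$ of a local system
$\cL$ on $\ab h$, normalized so that $\cL$ lies in degree $0$. Put
$I=IC_4(\Q)$. The decomposition theorem \cite{BBD} gives
\begin{equation}\label{dec}
R\varphi_*\Q\cong I\oplus\bigoplus_{h\le3}\bigoplus_jIC_h(\cL_h^j)[-j].
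\end{equation}
No other supports occur. Indeed, on the level $3$ cover the higher direct
images are locally constant along each boundary component, and one passes to
$\ASAT4$ by taking invariants. We use the support condition and Verdier
duality, in the following form.
\begin{enumerate}
\item[(a)] For $h'<h$ and $i\ge\dim\ab h-\dim\ab{h'}$, the sheaf
$\cH^iIC_h(\cL)$ vanishes on $\ab{h'}$.
\item[(b)] The local systems $\cL_h^j$ and $\cL_h^{2c-j}$ are dual, where
$c=10-\dim\ab h$.
\end{enumerate}

\begin{lem}\label{stalks}
We have $H^p_c(\ab h;\cH^jI)=0$ whenever $h\le3$, $j>0$ and $p+j\ge12$.
\end{lem}

\begin{proof}
For $h=0,1,2,3$ we may assume $p\le0,2,6,12$ and, by (a), $j\le9,8,6,3$
respectively. This settles $h\le1$.

Let $h=3$. As $I$ contributes nothing in degree at least $4$, comparison of
\eqref{dec} with \eqref{kummer} gives $\cL_3^4=\Q\oplus\V_{1,1,0}$ and
$\cL_3^6=\Q$. By (b), the only other non-zero $\cL_3^j$ is $\cL_3^2=\Q$. So the
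only cohomology sheaf of $I|_{\ab3}$ in positive degree is
$\cH^2I=\V_{1,1,0}$. By Lemma~\ref{a3}, $H^p_c(\ab3;\V_{1,1,0})=0$ for
$p\ge10$.

Let $h=2$. Only $p=j=6$ remains. For a constructible sheaf, let $\mu$ be the
multiplicity of the constant local system as a composition factor on a small
dense Zariski open subset of $\ab2$. The group $H^6_c$ consists of the
monodromy coinvariants, so it suffices to show $\mu(\cH^6I)=0$.

The constant terms of \eqref{fibre2} all have even degree and cannot cancel.
Hence $\mu(R^6\varphi_*\Q)=3$ and $\mu(R^8\varphi_*\Q)=2$. Put
$m=\mu(\cH^2IC_3(\Q))$. By (a), only the summands given by $\cL_3^6$ and
$\cL_2^8$ contribute to degree $8$ over $\ab2$. With (b), this gives
\[
\mu(\cL_2^6)=\mu(\cL_2^8)=2-m.
\]
In degree $6$, the summands given by $\cL_3^6$, $\cL_3^4$ and $\cL_2^6$
contribute at least $1$, $m$ and $2-m$ to $\mu$. These add up to $3$, so
$\mu(\cH^6I)=0$.
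\end{proof}

\begin{proof}[Proof of Proposition~\ref{restriction}]
Since $\ASAT4$ is normal, $\cH^0I=\Q$. By Lemma~\ref{stalks}, the cone of
$\Q\to I$ has no cohomology on $\ASAT3$ in degree $k\ge12$. So
\[
H^k(\ASAT3)\to H^k(\ASAT3;I)
\]
is surjective for $k\ge12$. The source is zero for $k>12$ and is spanned by
$\lambda_1^6$ for $k=12$. Hence $IH^k\to H^k(\ASAT3;I)$ is surjective for
$k\ge12$, and $\dim H^{12}(\ASAT3;I)\le1$.

All other summands of \eqref{dec} are supported on $\ASAT3$, so restriction to
$\ASAT3$ is an isomorphism on their cohomology. By proper base change,
$H^k(D)=H^k(\ASAT3;R\varphi_*\Q)$. This proves (1).

The splitting \eqref{dec} embeds $IH^\bullet$ in $H^\bullet(X)$ as a module
over $H^\bullet(\ASAT4)$. The other summands restrict to zero on $\ab4$, so
$H^k(X)=IH^k+B^k$. Finally, $IH^8\cap B^8$ is the image of the local cohomology
group $H^8_{\ASAT3}(\ASAT4;I)$. By Verdier duality this group is dual to
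$H^{12}(\ASAT3;I)$, so it has dimension at most $1$. This proves (2).
\end{proof}

\appendix
\section{Curves and local systems in low genus}

The spaces $\ab1$ and $\M2$ have the rational cohomology of a point. The
cohomology of $\M3$ and $\M4$ is due to Looijenga \cite{Lo} and Tommasi
\cite{To4}. In our notation,
\begin{equation}\label{curves}
\begin{gathered}
P(\ab1)=q,\qquad P(\M2)=q^3,\qquad P(\M3)=q^6+q^5+u^6,\\
P(\M4)=q^9+q^8+q^7+q^6u.
\end{gathered}
\end{equation}
By \cite[Cor.~1]{BT} and \cite[Thm.~1.1]{To32},
\begin{equation}\label{pointed}
P(\M{3,1})=(1+q)P(\M3),\qquad P(\M{3,2}/\s_2)=(q+q^2)P(\M3)+q^5u.
\end{equation}
The Eichler--Shimura theorem gives $P(\ab1;\V_2)=u^3$. In genus $2$ we have
\begin{equation}\label{a2}
\begin{gathered}
P(\ab2)=q^2+q^3,\\
P(\ab2;\V_{1,1})=u^5,\qquad P(\ab2;\V_{2,0})=qu^3,\qquad P(\ab2;\V_{2,2})=0.
\end{gathered}
\end{equation}
The first formula follows from $\ab2=\M2\sqcup\Sym^2\ab1$. The others are cases
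of \cite[Thm.~2.1 and Rem.~2.2]{Pe} in which all the spaces of cusp forms
involved are zero.

For $\ab1$, $\ab2$, $\M2$ and $\M3$, the groups $W_kH^k$ are of Tate type and
vanish for $k\ne0,2$. So these spaces have property (A), by the Lefschetz
theorem on $(1,1)$-classes.

\begin{lem}\label{a3}
We have $P(\ab3)\preceq q^3+q^4+q^5+q^6+u^6$ and
$P(\ab3;\V_{1,1,0})\preceq qu^5+(1+u)q^5$.
\end{lem}

\begin{proof}
Stratify $\ab3$ by $\M3$, $\M2\times\ab1$ and $\Sym^3\ab1$. The additional
automorphism $-1$ of a Jacobian does not affect local systems of even weight.
The first bound follows from \eqref{curves}. For the second we treat the three
strata in turn.

On $\Sym^g\ab1$, the part of $\Lambda^2\V$ fixed by the involutions of the
factors is the permutation representation $\Q(-1)^g$. Its primitive part has no
$\s_g$-invariants, and $\ab1^g$ has the cohomology of a point. So $\V_{1,1,0}$
has no cohomology on $\Sym^3\ab1$. The case $g=2$ shows that
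$P(\M2;\V_{1,1})=P(\ab2;\V_{1,1})=u^5$.

On $\M2\times\ab1$ we have
$\V_{1,1,0}=\V_{1,1}\oplus(\V\boxtimes\V)\oplus\Q(-1)$. The elliptic involution
kills the cohomology of the middle summand. The other two contribute
$qu^5+q^5$.

Over $\M3$, the Leray spectral sequences of the universal curve and of its
relative symmetric square $\mathcal C^{(2)}$ degenerate. The first one and
\eqref{pointed} give $P(\M3;\V)=0$. The second then gives
\[
P(\mathcal C^{(2)})=(1+q)^2P(\M3)+P(\M3;\V_{1,1,0}).
\]
On the other hand, $\mathcal C^{(2)}=\M{3,1}\sqcup\M{3,2}/\s_2$, so
$P(\mathcal C^{(2)})\preceq(1+q)^2P(\M3)+q^5u$ by \eqref{pointed}. Hence
$P(\M3;\V_{1,1,0})=q^5u$. Adding the three contributions proves the second
bound.
\end{proof}

\end{document}
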